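\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}

\begin{document}

\title[Resonant interfaces with internal structure]
{Resonant interfaces with internal structure.\\ A short proof of the matching conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\textit{Keywords.} Scalar conservation law; nonconservative coupling; self-similar viscosity; inner layer; Oleinik condition.}

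\begin{abstract}
Boutin, Coquel and LeFloch described the layer that forms when two scalar conservation laws are coupled through Dafermos's self-similar viscosity. They proved that the layer solves a viscous profile equation, and that each of its end states either equals the adjacent trace of the outer solution or is joined to it by a standing entropy shock. We give a short proof which uses no entropy inequality and no weak formulation. The rescaled slope of the viscous solution, viewed as a function of the state, has a nonnegative limit. This limit vanishes at an end state and at the adjacent trace, and between them it differs from the flux by a constant. The fluxes need only be of class $C^1$. We also derive the selection criterion for the outer solution without using the structure of wave fans.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and notations}

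In \cite{BCL1,BCL2}, Boutin, Coquel and LeFloch studied the Riemann problem for the pair of scalar equations
\[
\partial_t u+\partial_x f_-(u)=0\quad(x<0),\qquad
\partial_t u+\partial_x f_+(u)=0\quad(x>0).
\]
As in the work of Godlewski and Raviart \cite{GR}, the coupling is meant to keep the state $u$ continuous at $x=0$ when this is possible, and it need not conserve mass. It is encoded by a color function $v\in[-1,1]$ and the wave speed
\[
\lambda(u,v)=\tfrac12\bigl((1-v)f_-'(u)+(1+v)f_+'(u)\bigr).
\]
Resonance occurs when this speed vanishes inside the interface. Solutions are then selected by the self-similar viscosity method of Kalashnikov, Tupciev and Dafermos (see \cite{Daf73} and \cite[Section 9.8]{Daf}). In the variable $\xi=x/t\in[-M,M]$, and for Riemann data $(u_L,u_R)$, the regularized problem is
\begin{equation}\label{eq:visc}
\begin{aligned}
\eps\,(u^\eps)''&=\bigl(\lambda(u^\eps,v^\eps)-\xi\bigr)(u^\eps)',
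&\qquad u^\eps(-M)&=u_L,&\quad u^\eps(M)&=u_R,\\
\eps^2(v^\eps)''&=-\xi\,(v^\eps)',
& v^\eps(-M)&=-1,& v^\eps(M)&=1.
\end{aligned}
\end{equation}
Its solutions are constructed in \cite[Proposition 3.1]{BCL1}; the results below apply to any family of solutions. A solution in $BV$ is of class $C^2$ on $[-M,M]$, because the equations show in turn that its second derivative is a measure, a bounded function and a continuous function. We extend $u^\eps$ and $v^\eps$ to $\RR$ by their boundary values.

\begin{assumption}
The fluxes $f_\pm$ belong to $C^1(\RR)$, and $M>0$ is fixed.
\end{assumption}

This contains the setting of \cite{BCL2}, where the fluxes are $C^2$ with finitely many inflection points and $M$ is the maximum of $|f_-'|+|f_+'|$ between $u_L$ and $u_R$.

For a single system on the line, the structure of self-similar viscous limits was determined by Tzavaras \cite{Tz}. Boundary layers were analyzed by Joseph and LeFloch \cite{JL1,JL2}. The pattern of a layer followed by a zero-speed shock is described, for systems with small data, by Christoforou and Spinolo \cite{CS1,CS2}. For \eqref{eq:visc}, this pattern is obtained in \cite[Section 4]{BCL2} by an entropy method. The entropy balance is integrated from the layer to an intermediate point and averaged over that point, and four terms are estimated in an iterated limit. The resulting inequalities are sent to the end of the layer and converted into Oleinik's condition by means of Kru\v{z}kov's entropies.

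We replace that argument by taking the state as the independent variable. This change of variable is classical. Andreianov \cite{An1,An2} used it for self-similar viscous Riemann problems, and the slope of a viscous wave appears as the gap between a flux and its convex envelope in Bianchini and Bressan \cite{BB} and in \cite[Section 9.8]{Daf}. The contribution of this note is to observe that, for the coupled problem, a single limit in this variable yields the layer and all its matching conditions.

\subsection{Main results and outline}

We start from two explicit formulas, as in \cite{BCL1,BCL2}. The first equation in \eqref{eq:visc} is linear and homogeneous in $(u^\eps)'$. Hence, on $[-M,M]$,
\begin{equation}\label{eq:rep}
(u^\eps)'=(u_R-u_L)\frac{e^{-h^\eps/\eps}}{\int_{-M}^Me^{-h^\eps/\eps}\,ds},
\qquad
h^\eps(\xi)=\int_0^\xi\bigl(s-\lambda(u^\eps,v^\eps)\bigr)\,ds .
\end{equation}
The second equation gives
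\begin{equation}\label{eq:v}
v^\eps(\xi)=\frac{\V(\xi/\eps)}{\V(M/\eps)},
\qquad
\V(y)=\sqrt{2/\pi}\int_0^ye^{-s^2/2}\,ds .
\end{equation}
Thus $v^\eps\to\sgn$ pointwise and $u^\eps$ is monotone. By Helly's theorem, every sequence $\eps\to0$ has a subsequence along which $u^\eps$ converges.

\begin{definition}[{\cite{BCL2}}]
A limit $u$ of $u^\eps$ along a sequence $\eps\to0$ is called a \emph{coupled Riemann--Dafermos (CRD) solution}. Its traces at the interface are $u_\pm=u(0\pm)$.
\end{definition}

For these monotone functions, convergence in $L^1_{\rm loc}$, convergence almost everywhere and convergence at each continuity point of $u$ are equivalent. From now on $\eps$ runs along such a sequence.

The main results of \cite{BCL2} are the description of the layer and the matching conditions. They are Theorems~\ref{thm:layer} and~\ref{thm:match} below, numbered as in that paper, and both are read off from Lemma~\ref{lem:P}. Section~\ref{sec:outer} treats the selection criterion and is not used afterwards. No proof relies on a result of \cite{BCL2}.

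Two assertions of \cite{BCL2} are false in degenerate cases and are adjusted here. The converse implication in Theorem~\ref{thm:layer}(3) requires $u_L\ne u_R$, and the two sets in Proposition~\ref{prop:outer} may differ by a point even when $u_L\neq u_R$. We give a counterexample in each case. The matching conditions and the selection criterion hold exactly as stated in \cite{BCL2}.

\section{Analysis of the outer limit}\label{sec:outer}

For a CRD solution $u$, set
\[
h(\xi)=\int_0^\xi\bigl(s-\lambda(u(s),\sgn s)\bigr)\,ds,\qquad|\xi|\le M .
\]
Let $A$ be the set of global minimizers of $h$, and let $S=\supp u'\subset[-M,M]$.

\begin{proposition}\label{prop:outer}
One has $S\subset A$. If $J=[-M,0]$ or $J=[0,M]$ meets $S$, then $S\cap J=A\cap J$; otherwise $A\cap J$ has at most one point. In particular, $S=A$ if $u$ jumps at $0$ or has waves on both sides of $0$.
\end{proposition}

\begin{corollary}[Selection criterion]\label{cor:outer}
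If $S$ meets $(0,M]$, then $f_+'(u_+)\ge0$. If $S$ meets $[-M,0)$, then $f_-'(u_-)\le0$. In either case equality holds when $u_-\ne u_+$. If $S$ meets both intervals, then
\[
\min_{[-M,0]}h=\min_{[0,M]}h .
\]
\end{corollary}

\begin{proof}[Proof of Proposition~\ref{prop:outer}]
The inclusion follows from Laplace's method, as in \cite{Tz,BCL2}. By dominated convergence, $h^\eps\to h$ uniformly. Let $m=\min h$ and $h(\xi_0)>m$. Choose $\delta>0$ such that $h\ge m+4\delta$ near $\xi_0$. The set $B=\{h<m+\delta\}$ has positive measure. Once $\|h^\eps-h\|_\infty\le\delta$, formula \eqref{eq:rep} gives
\[
|(u^\eps)'|\le|u_R-u_L|\,|B|^{-1}e^{-\delta/\eps}\quad\text{near }\xi_0 .
\]
Hence $\xi_0\notin S$.

On any open interval in $J\setminus S$ the function $u$ is constant, so $h''=1$ there. The closure of such an interval therefore contains at most one point of $A$. This settles the case $S\cap J=\emptyset$. In the other case, a point of $(A\cap J)\setminus S$ and the nearest point of $S\cap J$ would be two such points.
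\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:outer}]
Let $\sigma=\inf(S\cap(0,M])\in S$, and note that $h'(0+)=-f_+'(u_+)$. If $\sigma=0$, positive minimizers of $h$ accumulate at $0$, so $f_+'(u_+)=0$. If $\sigma>0$, then $h$ is strictly convex on $[0,\sigma]$ and minimal at $\sigma$. Thus $f_+'(u_+)>0$ and $0\notin A$, which forces $u_-=u_+$. The left side is symmetric, and the last assertion follows from $S\subset A$.
\end{proof}

\begin{remark}
The equality $S=A$ is stated without restriction in \cite[Proposition 2.1]{BCL2}, but it can fail. Take $f_\pm(w)=\frac12(w\pm1)^2$, $u_L=0$, $u_R=\frac12$ and $M=2$, so that $h(\xi)=\frac12\xi^2-|\xi|-\int_0^\xi u$. Then $h\ge-\frac12$ on $[-2,0]$ and $h(1)\le-\frac12-u_+$. If $u_+$ were positive, $S$ would miss $[-2,0]$, giving $u_+=u_L=0$. Hence $u_+=0$ and $\sigma=\min S\ge0$. Now $\min h=h(\sigma)=\frac12\sigma^2-\sigma\ge-\frac12=h(-1)$, so $-1\in A\setminus S$.
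\end{remark}

\section{Analysis of the inner layer}\label{sec:layer}

The interface is resolved by the functions $\U^\eps(y)=u^\eps(\eps y)$ and $\V^\eps(y)=v^\eps(\eps y)$, $y\in\RR$.

\begin{theorem}\label{thm:layer}
The rescaled solutions have the following properties.
\begin{enumerate}
\item With $\V$ the smooth, bounded, increasing function in \eqref{eq:v},
\[
\|\V^\eps-\V\|_{L^\infty(\RR)}\le e^{-M^2/(2\eps^2)} .
\]
\item A subsequence of $\U^\eps$ converges in $C^2_{\rm loc}(\RR)$, hence in $L^1_{\rm loc}(\RR)$, to a solution $\U\in C^2(\RR)$ of
\begin{equation}\label{eq:profile}
\U''=\lambda(\U,\V)\,\U' .
\end{equation}
The profile $\U$ is monotone in the direction of $u_R-u_L$. Its values, and its limits $\U_{\pm\infty}$ at $\pm\infty$, lie between $u_L$ and $u_R$. Its derivative tends to $0$ at $\pm\infty$, and vanishes either everywhere or nowhere.
\item If $\U$ is nonconstant, then
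\begin{equation}\label{eq:asympt}
\lim_{y\to+\infty}\int_0^yf_+'(\U)\,ds=-\infty,\qquad
\lim_{y\to-\infty}\int_y^0f_-'(\U)\,ds=+\infty .
\end{equation}
Conversely, if \eqref{eq:asympt} holds and $u_L\ne u_R$, then $\U$ is nonconstant.
\end{enumerate}
\end{theorem}

If $u_L=u_R=c$, then $u^\eps\equiv c$ by \eqref{eq:rep}, and all our assertions on $u$ and $\U$ are trivial. When $f_+'(c)<0<f_-'(c)$ this constant profile satisfies \eqref{eq:asympt}, so equal data must be excluded from the converse. The substitution $u\mapsto-u$, $f_\pm(w)\mapsto-f_\pm(-w)$ preserves \eqref{eq:visc} and both Theorems~\ref{thm:layer} and~\ref{thm:match}. In the proofs concerning $\U$ we may therefore assume that $u_L<u_R$.

\begin{proof}[Proof of point (1) of Theorem~\ref{thm:layer}]
By \eqref{eq:v}, $|\V^\eps-\V|\le1-\V(M/\eps)$ on $\RR$. Moreover, for $r\ge0$,
\begin{equation}\label{eq:tail}
1-\V(r)=\sqrt{2/\pi}\int_0^\infty e^{-(r+s)^2/2}\,ds\le e^{-r^2/2}.
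\end{equation}
Take $r=M/\eps$.
\end{proof}

The next lemma contains the main step.

\begin{lemma}[The limiting slope]\label{lem:P}
Let $u_L<u_R$. A subsequence of $\U^\eps$ converges in $C^2_{\rm loc}(\RR)$ to a nondecreasing solution $\U$ of \eqref{eq:profile}, and
\begin{equation}\label{eq:order}
u_L\le u_-\le\U_{-\infty}\le\U_{+\infty}\le u_+\le u_R .
\end{equation}
There is a continuous function $P\ge0$ on $[u_L,u_R]$ such that
\begin{equation}\label{eq:zeros}
\U'=P(\U),\qquad P(u_\pm)=P(\U_{\pm\infty})=0,
\end{equation}
and
\begin{align}
P(k)&\le f_+(k)-f_+(\U_{+\infty})&&\text{for }k\in[\U_{+\infty},u_R],\text{ with equality if }k\le u_+,\label{eq:right}\\
P(k)&\le f_-(k)-f_-(\U_{-\infty})&&\text{for }k\in[u_L,\U_{-\infty}],\text{ with equality if }k\ge u_-.\label{eq:left}
\end{align}
\end{lemma}

\begin{proof}
\emph{The slope.} By \eqref{eq:rep}, $(u^\eps)'>0$ on $[-M,M]$. Let $X^\eps\colon[u_L,u_R]\to[-M,M]$ be the inverse of $u^\eps$, and set
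\[
P^\eps(w)=\eps\,(u^\eps)'\bigl(X^\eps(w)\bigr)>0 .
\]
The equation and the boundary conditions for $u^\eps$ give
\begin{equation}\label{eq:key}
(P^\eps)'(w)=\lambda\bigl(w,v^\eps(X^\eps(w))\bigr)-X^\eps(w),
\qquad
\int_{-M}^MP^\eps(u^\eps)\,d\xi=\eps\,(u_R-u_L).
\end{equation}
By the first identity the $P^\eps$ are uniformly Lipschitz, and by the second $\min P^\eps\to0$. By the Arzel\`a--Ascoli theorem, a subsequence converges uniformly to a continuous function $P\ge0$. The second identity becomes $\int_{-M}^MP(u)\,d\xi=0$. Thus $P(u)=0$ almost everywhere in $(-M,M)$, and so $P(u_\pm)=0$.

\smallskip
\emph{The profile.} For $|y|<M/\eps$,
\[
(\U^\eps)'=P^\eps(\U^\eps),\qquad
(\U^\eps)''=\bigl(\lambda(\U^\eps,\V^\eps)-\eps y\bigr)(\U^\eps)' .
\]
The $\U^\eps$ are therefore uniformly Lipschitz, and a further subsequence converges locally uniformly to a nondecreasing function $\U\colon\RR\to[u_L,u_R]$. By the same two equations, the first and second derivatives converge locally uniformly too. We obtain $\U'=P(\U)$ and \eqref{eq:profile}. In particular $\U'$ has the limits $P(\U_{\pm\infty})$ at $\pm\infty$, and these vanish because $\U$ is bounded.

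\smallskip
\emph{The states beyond the layer.} Let $y\in\RR$, and let $\delta\in(0,M)$ be a continuity point of $u$. For small $\eps$ we have $\eps y<\delta$, and
\[
u^\eps(\eps y)\to\U(y)\le\U_{+\infty},\qquad u^\eps(\delta)\to u(\delta)\ge u_+ .
\]
Here $u^\eps$ is increasing, $y$ is arbitrarily large and $\delta$ is arbitrarily small. It follows that $\U_{+\infty}\le u_+$ and that
\[
X^\eps(w)/\eps\to+\infty\quad\text{if }w>\U_{+\infty},
\qquad
X^\eps(w)\to0\quad\text{if }\U_{+\infty}<w<u_+ .
\]
For each $w>\U_{+\infty}$ we thus have $v^\eps(X^\eps(w))\to1$ by \eqref{eq:v}, and \eqref{eq:key} reads
\[
(P^\eps-f_+)'(w)=-X^\eps(w)+o(1).
\]
The left side is bounded uniformly in $w$ and $\eps$. Its upper limit is at most $0$, and it tends to $0$ if $w<u_+$. Integrate over $(\U_{+\infty},k)$ and use $P(\U_{+\infty})=0$. Fatou's lemma gives the inequality in \eqref{eq:right}, and dominated convergence gives the equality.

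In the same way, $u_-\le\U_{-\infty}$, and $X^\eps(w)/\eps\to-\infty$ for $w<\U_{-\infty}$. For such $w$, the quantity $(P^\eps-f_-)'(w)=-X^\eps(w)+o(1)$ has lower limit at least $0$, and tends to $0$ if $w>u_-$. Integration over $(k,\U_{-\infty})$ gives \eqref{eq:left}.
\end{proof}

\begin{proof}[Proof of points (2) and (3) of Theorem~\ref{thm:layer}]
By \eqref{eq:profile},
\[
\U'(y)=\U'(0)\exp\int_0^y\lambda(\U,\V)\,ds ,
\]
so $\U'$ vanishes everywhere or nowhere. The rest of point (2) is contained in Lemma~\ref{lem:P}.

If $\U$ is nonconstant, the above integral tends to $-\infty$ as $y\to\pm\infty$, since $\U'\to0$. By \eqref{eq:tail}, the difference $\lambda(\U,\V)-f_\pm'(\U)$ is $O(e^{-s^2/2})$ for $\pm s\ge0$, hence integrable there. This proves \eqref{eq:asympt}.

Suppose now that \eqref{eq:asympt} holds with $\U\equiv c$, that is, $f_+'(c)<0<f_-'(c)$. Since $P\ge0$, \eqref{eq:right} and \eqref{eq:left} show that $c$ minimizes $f_+$ on $[c,u_R]$ and $f_-$ on $[u_L,c]$. This forces $u_L=c=u_R$, a contradiction.
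\end{proof}

\section{Derivation of the matching conditions}\label{sec:match}

We now relate the ends of the layer to the traces of the outer solution. Of a genuinely nonlinear flux we only use that its derivative is strictly monotone.

\begin{theorem}\label{thm:match}
Let $u$ and $\U$ be the $L^1_{\rm loc}$ limits of $u^\eps$ and $\U^\eps$ along a common sequence $\eps\to0$.
\begin{itemize}
\item Let $(f,a,b)$ be either $(f_+,\U_{+\infty},u_+)$ or $(f_-,u_-,\U_{-\infty})$. Then
\begin{equation}\label{eq:RH}
(u_R-u_L)(b-a)\ge0,\qquad f(a)=f(b),
\end{equation}
and, for every $k$ between $a$ and $b$,
\begin{equation}\label{eq:Oleinik}
\sgn(b-k)\bigl(f(b)-f(k)\bigr)\le0\le\sgn(a-k)\bigl(f(a)-f(k)\bigr).
\end{equation}
If $a\ne b$, then
\begin{equation}\label{eq:Lax}
f'(a)\ge0\ge f'(b),
\end{equation}
and both inequalities are strict when $f$ is genuinely nonlinear.
\item If $\U$ is nonconstant, then
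\begin{equation}\label{eq:ends}
(u_R-u_L)(\U_{+\infty}-\U_{-\infty})>0,\qquad
f_-'(\U_{-\infty})\ge0\ge f_+'(\U_{+\infty}).
\end{equation}
\end{itemize}
\end{theorem}

\begin{proof}
Assume $u_L<u_R$ and apply Lemma~\ref{lem:P}; the extractions change neither $u$ nor $\U$. For both triples, \eqref{eq:order}--\eqref{eq:left} say that $a\le b$, that $P(a)=P(b)=0$, and that $f-P$ is constant on $[a,b]$. Therefore
\begin{equation}\label{eq:identity}
f(k)-f(a)=f(k)-f(b)=P(k)\ge0,\qquad k\in[a,b].
\end{equation}
This gives \eqref{eq:RH} and \eqref{eq:Oleinik}. If $a<b$, one-sided differentiation at $a$ and $b$ gives \eqref{eq:Lax}. By Rolle's theorem $f'$ vanishes somewhere in $(a,b)$, so a strictly monotone $f'$ cannot vanish at $a$ or $b$.

If $\U$ is nonconstant, then $\U_{-\infty}<\U_{+\infty}$. The integrands in \eqref{eq:asympt} tend to $f_+'(\U_{+\infty})$ and $f_-'(\U_{-\infty})$, so these limits have the signs stated in \eqref{eq:ends}.
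\end{proof}

\section{Concluding remarks}

The difficulty in matching comes from the region $\eps\ll|\xi|\ll1$, which is seen by neither the inner nor the outer limit. In the state variable, this region becomes the two fixed intervals $(u_-,\U_{-\infty})$ and $(\U_{+\infty},u_+)$, and there the equation \eqref{eq:key} tends to $P'=f_-'$ and $P'=f_+'$ respectively. In \eqref{eq:identity}, the Rankine--Hugoniot relation expresses that the slope vanishes at both ends of such an interval, and Oleinik's condition expresses that the viscous solutions are monotone. The argument depends on this monotonicity and is specific to scalar equations. As in \cite{BCL2}, the conditions obtained are necessary ones: we do not claim that every configuration satisfying them is a viscous limit.

\end{document}
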